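\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RN}{\mathcal{R_N}}

\begin{document}
\title{Noncommutative Smearing and the Exact Stability Threshold of AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\thesection}{\arabic{section}}

\begin{abstract}
We determine exactly when spacetime fuzziness makes Schwarzschild-AdS black holes thermodynamically stable. No expansion in the non-commutative parameter $\alpha$ is made, and the smearing profile is arbitrary up to a shape condition obeyed by the Lorentzian, Gaussian, Einasto and finite-mass cored Zhao distributions. We prove that at most three black holes share a given temperature and pressure, and that there is exactly one critical point. Consequently, all non-extremal black holes have positive, finite specific heat if and only if $P\alpha^2$ exceeds a single threshold. For the exact Lorentzian metric this threshold lies between $0.003340$ and $0.003347$, about $22\%$ above the first-order value. The critical ratio obeys the optimal bound $P_cv_c/T_c<1/2$. Counterexamples show that the weak energy condition cannot replace the shape condition. We also obtain the extremality relation to all orders in $\alpha$, and show that the Ruppeiner curvature changes sign exactly once, at a pressure-independent radius on the stable branch.
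\end{abstract}

\maketitle

\section{Introduction}

Small Schwarzschild-AdS black holes have negative specific heat, and it is natural to ask whether a minimal length cures this instability. Non-commutative geometry supplies such a length through the algebra $[y^\mu,y^\nu]=i\Theta^{\mu\nu}$~\cite{DFR}. In the effective description of Ref.~\cite{NSS}, the Einstein equations are kept and the point mass is spread over a distance of order $\sqrt\Theta$. The usual choices are the Lorentzian and the Gaussian,
\begin{equation}\label{profiles}
\rho_L=\frac{M\sqrt\Theta}{\pi^{3/2}(r^2+\pi\Theta)^2}\qquad;\qquad
\rho_G=\frac{M}{(4\pi\Theta)^{3/2}}\,e^{-r^2/4\Theta}\ ,
\end{equation}
and we measure their width by $\alpha=8\sqrt{\Theta/\pi}$. Since the profile is a modelling choice, one would like to know which thermodynamic conclusions are independent of it.

Our starting point is the work of Anand, Mishra and Singh~\cite{AMS} on the Lorentzian black hole. They verified the Goon--Penco relation~\cite{GP} to first order in $\alpha$, expanded the Ruppeiner curvature to third order, and observed numerically that increasing $\alpha$ removes the unstable branch. A van der Waals critical point had been found for the Gaussian by Nicolini and Torrieri~\cite{NT}, and phase transitions for non-Gaussian profiles were analyzed in~\cite{MX}. For the Lorentzian, the critical point of the metric truncated at first order was computed in~\cite{Wang}, with higher-order corrections in~\cite{Tan} and a perturbative charged extension in~\cite{AMS2}. Other regular AdS black holes have been treated model by model~\cite{Fan,LZI,Sajadi}. At zero cosmological constant, Bakopoulos and Karakasis~\cite{BK} recently found a single temperature maximum for the densities $(1+r^2/a^2)^{-b/2}$ that they examined.

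The general results known to us leave the number of phases open. The equations for the extremal radius and the temperature maximum of an arbitrary profile were written down in~\cite{AA}. Mean-field exponents were derived in~\cite{MS} on the assumption that a critical point exists. The topological charge~\cite{WLMtop} gives only the difference between the numbers of stable and unstable black holes, and the classification of~\cite{ZWZZ} takes the number of temperature extrema as its input.

In this work we determine that number for an infinite-dimensional class of profiles. The idea is to compare the given profile with an auxiliary ``isothermal'' one, for which every horizon would have the same temperature. The logarithmic slope of the isothermal profile is a rational function, so the transcendental counting problem reduces to an algebraic inequality that does not involve the given profile at all. Section~\ref{sec:bh} introduces the class, and Sec.~\ref{sec:univ} treats the extremality relation. The main result is stated and proved in Sec.~\ref{sec:stab}, with the algebraic inequality in Appendix~\ref{app:X}. Section~\ref{sec:curv} gives the consequences for the thermodynamic curvature.

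\section{Black hole in non-commutative geometry}\label{sec:bh}

Let $\rho(r)=M\alpha^{-3}\hat\rho(r/\alpha)$ be positive and smooth for $r>0$, with finite total mass $M$. The shape $\hat\rho$ and the length $\alpha$ do not depend on $M$. With $T^t_t=T^r_r=-\rho$ and pressure $P=-\Lambda/8\pi\ge0$, the Einstein equations give $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, where
\begin{equation}\label{metric}
f(r)=1-\frac{2M\W(r)}{r}+pr^2\ ,\qquad
\W(r)=\frac{4\pi}{M}\int_0^r\rho(r')\,r'^2dr'\ ,\qquad p=\frac{8\pi P}{3}\ .
\end{equation}
Throughout, a dot denotes $d/dx$ with $x=\ln r$, and we write
\begin{equation}
\sigma=-\frac{\dot\rho}{\rho}\ ,\qquad \chi=\frac1\sigma\ ,\qquad n=\frac{\dot\W}{\W}\ ,\qquad z=pr^2\ .
\end{equation}
Thus $\chi$ is the local scale height of the density in units of $r$. We call the profile \emph{admissible} if
\begin{align}
&\dot\sigma>0\ ,\quad\text{with a finite limit }\sigma_0<2\text{ as }r\to0\ ,\label{H1}\\
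&\ddot\chi\ge0\quad\text{and}\quad\dddot\chi\le0\qquad\text{wherever }\sigma>2\ .\label{H2}
\end{align}

These conditions involve no integration and are easy to test. With $a\propto\alpha$ and any $\mu>0$, two families are
\begin{align}
\rho&\propto\big[1+(r/a)^\mu\big]^{-b/\mu}\quad(b>3)\ , & \chi&=\frac{1+(a/r)^\mu}{b}\ ,\label{zhao}\\
\rho&\propto r^k e^{-(r/a)^\mu}\quad(k\ge0)\ , & \chi&=\sum_{j\ge0}\frac{k^j}{\mu^{j+1}}\Big(\frac ar\Big)^{(j+1)\mu}\quad(\text{for }\sigma>0)\ .\label{einasto}
\end{align}
Both obey~\eqref{H1}. In both, $\chi$ is a sum of non-positive powers of $r$ with non-negative coefficients, so~\eqref{H2} holds as well. The cored Zhao family~\eqref{zhao}~\cite{Zhao} contains the Lorentzian, $(\mu,b)=(2,4)$, and the Bardeen $(2,5)$ and Hayward $(3,6)$ densities at fixed core radius. The family~\eqref{einasto} contains the Gaussian, the Einasto profiles and the Rayleigh- and Maxwell-type smearings. For the Lorentzian, with $a=\pi\alpha/8$ and $y=r/a$,
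\begin{equation}\label{lor}
\W=\frac2\pi\Big(\tan^{-1}y-\frac{y}{1+y^2}\Big)\ ,\quad
n=\frac{4y^3}{\pi(1+y^2)^2\,\W}\ ,\quad
\sigma=\frac{4y^2}{1+y^2}\ ,\quad \dot\sigma=\frac{8y^2}{(1+y^2)^2}\ ,
\end{equation}
and Eq.~\eqref{metric} is the unexpanded metric of~\cite{AMS}.

\subsection*{Analysis of the horizons}

From $\ddot\W=(3-\sigma)\dot\W$ and $\W(0)=0$ we obtain
\begin{equation}\label{riccati}
m\equiv-\dot n=n(n+\sigma-3)\ ,\qquad
\frac1{n(x)}=\int_0^\infty ds\,\exp\Big[-\int_{x-s}^{x}(3-\sigma)\,dx'\Big]\ .
\end{equation}
Since $\sigma$ increases, the second formula gives $3-\sigma<n<3-\sigma_0$. Hence $m>0$. Also $n\to0$ at infinity, because $n$ decreases and $\ln\W$ converges. So $n$ falls strictly from $3-\sigma_0>1$ to $0$, and there is a unique radius $r_0$ with $n(r_0)=1$.

The condition $f(r_h)=0$ gives
\begin{equation}\label{mass}
M=\frac{r_h(1+z)}{2\W(r_h)}\ ,\qquad \frac{d\ln M}{d\ln r_h}=\frac{1+3z}{1+z}-n\ .
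\end{equation}
The last expression has a positive derivative, a negative limit at the origin and a positive limit at infinity. Therefore $M(r_h)$ diverges at both ends and has a single, non-degenerate minimum $M_{\rm ext}$, at a radius $r_e\le r_0$. There are exactly two horizons for $M>M_{\rm ext}$ and none for $M<M_{\rm ext}$. From now on a black hole means a non-extremal one, $r_h>r_e$. At its event horizon $n<(1+3z)/(1+z)<3$.

\subsection*{Thermodynamics}

The Hawking temperature is $T=\tau(r_h,p)/4\pi$, with
\begin{equation}\label{tau}
\tau(r,p)=\frac{1-n}{r}+pr(3-n)\ ,
\end{equation}
which is positive exactly for $r>r_e$. At fixed $\alpha$, differentiating Eq.~\eqref{mass} gives
\begin{equation}\label{firstlaw}
dM=T\,dS+V\,dP\ ,\qquad S=\int_\alpha^{r_h}\frac{2\pi r\,dr}{\W(r)}\ ,\qquad V=\frac{4\pi r_h^3}{3\W(r_h)}\ ,
\end{equation}
where the lower limit is a convention. Multiplying by $\W(r_h)$ gives the corrected first law of~\cite{MZ,AMS}, $\W\,dM=T\,dS_{\rm BH}+\frac43\pi r_h^3\,dP$, with $S_{\rm BH}=\pi r_h^2$. The form $\W\,dM$ is not closed when $P$ varies. An obstruction of this kind was pointed out in~\cite{Tosh}.

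Our stability results do not require a choice between the two laws. Both entropies and both volumes are increasing functions of $r_h$ alone, so in either case $C_P=T(\partial S/\partial T)_P$ has the sign of $\partial_r\tau$.

\section{Thermodynamic Universality}\label{sec:univ}

Following~\cite{AMS}, we deform $\Lambda\to(1+\varrho)\Lambda$. There is no need to invert $S(r_h)$. The entropy in Eq.~\eqref{firstlaw} does not depend on $\varrho$, so $dM=T\,dS+PV\,d\varrho$, where $P$ is the undeformed pressure. Thus $-T(\partial S/\partial\varrho)_M=PV(r_h)$ for every black hole. On the other hand, $r_e$ is a non-degenerate minimum of $M$, so it depends smoothly on $\varrho$ and its variation drops out of $\partial M_{\rm ext}/\partial\varrho$. We conclude that
\begin{equation}\label{GPeq}
\frac{\partial M_{\rm ext}}{\partial\varrho}=-\frac{\Lambda r_e^3}{6\W(r_e)}
=-\lim_{M\to M_{\rm ext}}T\Big(\frac{\partial S}{\partial\varrho}\Big)_{M}\ ,
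\end{equation}
to all orders in $\alpha$. This is an instance of the general argument of~\cite{GP,CJLM}. It shows that the mismatch at order $\alpha^2$ in~\cite{AMS} comes only from truncation, and that no generalized relation is needed.

If $S_{\rm BH}$ is used with the mass $M$, the last member of Eq.~\eqref{GPeq} is multiplied by $\W(r_e)\le\W(r_0)$. For the Lorentzian, Eq.~\eqref{lor} gives $n\simeq0.997$ and $\W\simeq0.414$ at $y=1.83$. Hence $r_e<0.72\,\alpha$ and $\W(r_e)<0.42$, however small $\alpha$ is. In particular, $\alpha/r_h$ is never a small parameter at extremality.

\section{Thermodynamic stability Analysis}\label{sec:stab}

By a critical point we mean a black hole with $P>0$ and $\partial_r\tau=\partial_r^2\tau=0$. Since $\partial_p\tau>0$, this is equivalent to $\partial_VP=\partial_V^2P=0$ at fixed $T$. Our main result is that the following statements hold for every admissible profile.
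\begin{enumerate}
\item[(i)] At most three black holes, counted with multiplicity, have given values of $T>0$ and $P>0$. For $P=0$ there are at most two, and $T(r_h)$ has a single stationary point, a maximum at some $r_m>r_0$.
\item[(ii)] There is exactly one critical point $(r_c,T_c,P_c)$. It has $r_c>r_m$ and $\partial_r^3\tau>0$. By scaling, $P_c=\hat P_c/\alpha^2$, where $\hat P_c$ depends only on the shape.
\item[(iii)] If $P\alpha^2>\hat P_c$, every black hole has $0<C_P<\infty$. If $P\alpha^2=\hat P_c$, the same holds except for a divergence at $r_c$. If $0<P\alpha^2<\hat P_c$, the black holes with $C_P<0$ fill exactly one interval $r_1<r_h<r_2$, and there is exactly one small/large coexistence temperature.
\item[(iv)] With $v_c=2r_c$, the critical point obeys
\begin{equation}\label{bounds}
P_c<\frac{1}{8\pi r_0^2}\ ,\qquad \frac{P_cv_c}{T_c}<\frac12\ ,
\end{equation}
and neither constant can be lowered within the admissible class.
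\end{enumerate}

\subsection*{Counting the black holes}

Fix $p\ge0$ and $\tau_0>0$, and put $w=\tau_0r$. Equation~\eqref{tau} can be written as
\begin{equation}\label{Ndef}
\tau(r,p)-\tau_0=\frac{1+z}{r}\,(N-n)\ ,\qquad N=\frac{1+3z-w}{1+z}\ ,\qquad
\dot N=\frac{4z-w(1-z)}{(1+z)^2}\ .
\end{equation}
We have to count the zeros of $N-n$, and all zeros below are counted with multiplicity.

The sign of $\dot N$ is that of $4z/w+z-1$, which starts at $-1$ and is non-decreasing in $r$. Since $N(0)=1$, the set
\begin{equation}
J=\{r>0:\ N>0,\ \dot N<0\}
\end{equation}
is an interval starting at the origin. Where $N\le0$, the function $N-n$ has no zero. The set where $\dot N\ge0$ is an interval, possibly empty, on which $\dot N-\dot n>0$. So $N-n$ has at most one zero outside $J$.

On $J$ we define
\begin{equation}\label{Sigma}
\Sigma=3-N-\frac{\dot N}{N}\ ,\qquad X=\frac1\Sigma\ .
\end{equation}
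By Eq.~\eqref{riccati}, $\Sigma$ is the slope of a profile with $n=N$, all of whose horizons would have temperature $\tau_0/4\pi$. Because $0<N<1$ and $\dot N<0$, we have $\Sigma>2$. Appendix~\ref{app:X} proves two properties of the rational function $X$ on $J$:
\begin{enumerate}
\item[(a)] The set $J_1=\{r\in J:\dot X<0\}$ is an interval starting at the origin.
\item[(b)] At any point where $\dot X\le0$ and $\ddot X\ge0$, one has $\dddot X>0$.
\end{enumerate}
Property (b) says that the isothermal profile can never show the sign pattern required by~\eqref{H1} and~\eqref{H2}.

Consider $\Delta=\chi-X$ on the interval $J'=J\cap\{\sigma>2\}$, which contains all zeros of $\sigma-\Sigma$. At a zero of $\ddot\Delta$ in $J'\cap J_1$ we have $\ddot X=\ddot\chi\ge0$, and so $\dddot\Delta<0$ by (b) and~\eqref{H2}. Every such zero is a simple downward crossing, so there is at most one. By Rolle's theorem, $\dot\Delta$ has at most two zeros in the interval $J'\cap J_1$. It has none in the rest of $J'$, where $\dot\chi<0\le\dot X$. Hence $\Delta$, and with it $\sigma-\Sigma$, has at most three zeros.

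To return from the slopes to the temperature, we use the identity
\begin{equation}\label{Kid}
K\equiv\frac{\W}{N}\,(N-n)=\W-\frac{\dot\W}{N}\ ,\qquad \dot K=\frac{\dot\W}{N}\,(\sigma-\Sigma)\ .
\end{equation}
There is no point mass at the centre, so $K\to0$ as $r\to0$. This acts as one extra zero in Rolle's theorem, and $K$ has no more zeros in $J$ than $\dot K$ does. Thus $N-n$ has at most three zeros in $J$, and at most four in total.

Finally, $N-n$ is negative near the origin. At large $r$ it is positive if $p>0$ and negative if $p=0$. The number of zeros is therefore odd, hence at most three, for $p>0$. For $p=0$ it is even and all zeros lie in $J$, so it is at most two.

Now $\tau(r,0)$ is positive on $(r_0,\infty)$ and tends to zero at both ends. Any stationary point there is a double solution at its own temperature, and so exhausts the count. It must then be the strict global maximum, which we call $r_m$. This proves (i).

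\subsection*{Critical point and stability threshold}

On the range $n<3$, which contains all event horizons, we have
\begin{equation}\label{spin}
\partial_r\tau=D\,\big[p-p_s(r)\big]\ ,\qquad D=3-n+m>0\ ,\qquad p_s(r)=\frac{1-n-m}{r^2D}\ .
\end{equation}
The critical points are the stationary points of the spinodal pressure $p_s$ at which $p_s>0$. Clearly $p_s<0$ for $r\le r_0$, and then (i) shows that $p_s>0$ exactly for $r>r_m$. There $p_s<1/(3r^2)$. So $p_s$ vanishes at both ends of $(r_m,\infty)$ and has at least one stationary point.

Let $r_c$ be any such point, and take $p=p_s(r_c)$ and $\tau_0=\tau(r_c,p)$. We have $\tau_0>0$ because $n(r_c)<1$. By Eq.~\eqref{spin}, $r_c$ is at least a triple zero of $\tau-\tau_0$. By (i), it is exactly triple and there is no other zero. Since $\tau-\tau_0$ is negative at $r_e$ and positive at infinity,
\begin{equation}
\partial_r^3\tau(r_c,p)=-D\,p_s''(r_c)>0\ .
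\end{equation}
Every stationary point of $p_s$ in $(r_m,\infty)$ is thus a non-degenerate maximum. Two maxima would enclose a minimum, so there is only one. This proves (ii), with $p_c=p_s(r_c)$.

The statements about $C_P$ in (iii) now follow from Eq.~\eqref{spin}. For $0<p<p_c$, the radii $r_1<r_c<r_2$ are the two solutions of $p_s=p$. In units of $\alpha$, they move monotonically towards $r_c$ as $P\alpha^2$ increases.

For $T(r_2)<T<T(r_1)$ there are two stable black holes, with radii $r_s<r_l$. This whole range is physical, since $r_2>r_0$ implies $T(r_2)>0$. With either entropy, integrating $dG=-S\,dT$ along the isobar gives
\begin{equation}
G_l-G_s=\int_{r_s}^{r_l}\big[T(r)-T\big]\,dS(r)\ ,\qquad \frac{d(G_l-G_s)}{dT}=-(S_l-S_s)<0\ .
\end{equation}
The integral is positive at $T=T(r_2)$ and negative at $T=T(r_1)$, so it vanishes exactly once. This completes (iii).

Near the critical point, Eq.~\eqref{tau} and $\partial_r^3\tau>0$ give $P-P_c=a_1\delta T-a_2\,\delta T\,\delta r-a_3\,\delta r^3+\dots$ with all $a_i>0$. This is the form from which the mean-field exponents are derived in~\cite{KM,MS}. The exact Lorentzian equation of state therefore has the van der Waals phase structure, although Ref.~\cite{AMS} did not regard it as being of that type. The stabilization seen there is the passage beyond the critical point, at $\alpha_c=(\hat P_c/P)^{1/2}$.

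\subsection*{Profile-independent bounds}

The first bound in Eq.~\eqref{bounds} follows from $p_c<1/(3r_c^2)$ and $r_c>r_0$.

For the second, take $p$ and $\tau_0$ at their critical values, so that $P_cv_c/T_c=3z/w$ evaluated at $r_c$. There $N=n>0$ and $\dot N=\dot n<0$, so $r_c\in J$. By Eq.~\eqref{Kid}, $\sigma-\Sigma$ has a double zero at $r_c$, which gives $\dot X=\dot\chi<0$. By (a), $\dot X<0$ on all of $(0,r_c]$. But Eq.~\eqref{w6z} shows that $\dot X>0$ at any point of $J$ with $w=6z$. Since $z/w$ is proportional to $r$, we must have $z/w<1/6$ at $r_c$, which is the bound.

To see that both are optimal, take $\rho\propto e^{-r^\mu}$ and let $\mu\to\infty$. Then $n\to3$ at fixed $r<1$, while $n,m\to0$ at fixed $r>1$. So $r_0\to1$, and $p_s(r)\to1/(3r^2)$ for each $r>1$, which gives $\liminf p_c\ge1/3$. Together with $p_cr_0^2<p_cr_c^2<1/3$, this shows that both products tend to $1/3$. Since $w<1+3z<2$ at $r_c$, the ratio $3z/w$ tends to $1/2$. This proves (iv).

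\subsection*{The Lorentzian threshold}

Differentiating Eq.~\eqref{spin} with the help of Eq.~\eqref{riccati} gives
\begin{equation}\label{Cdef}
\frac{dp_s}{dr}=\frac{2\,\mathcal C}{r^3D^2}\ ,\qquad
\mathcal C=m\big[(\sigma+1)n+2\sigma-3\big]-n(2-n)\dot\sigma-(1-n)(3-n)\ .
\end{equation}
By (ii), a single sign change of $\mathcal C$ in the region $p_s>0$ locates the global maximum of $p_s$. Table~\ref{tab} evaluates Eq.~\eqref{lor} at two points and shows that $5.3<r_c/a<5.4$.

\begin{table}[h]
\centering
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline\hline
$y$ & $n$ & $\sigma$ & $\dot\sigma$ & $m$ & $\mathcal C$ & $a^2p_s$\\
\hline
5.3 & 0.292701 & 3.862496 & 0.265555 & 0.338127 & $+0.0313$ & 0.0043155\\
5.4 & 0.286452 & 3.867374 & 0.256457 & 0.330515 & $-0.0364$ & 0.0043151\\
\hline\hline
\end{tabular}
\caption{Values for the Lorentzian profile. They can be checked by hand, since four terms of the alternating series for $\cot^{-1}y$ leave an error below $4\times10^{-8}$.}
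\label{tab}
\end{table}

Between these points $n$ and $\dot\sigma$ decrease and $\sigma$ increases. Bounding each term of Eq.~\eqref{Cdef} with the endpoint values of $n$, $\sigma$ and $\dot\sigma$ gives $\mathcal C<2.093-0.125-1.914=0.054$. Also $D=3+n(n+\sigma-4)>3$. Hence $a^2p_c$ exceeds the value of $a^2p_s$ at $y=5.3$ by less than $0.1\times0.108/(9\times5.3^3)<8.1\times10^{-6}$. Using $P\alpha^2=24a^2p/\pi^3$, we find
\begin{equation}\label{threshold}
0.003340<\hat P_c<0.003347\ ,\qquad 2.08\,\alpha<r_c<2.13\,\alpha\ .
\end{equation}
At the pressure $P=0.03$ used in~\cite{AMS}, the instability disappears at $\alpha_c\simeq0.334$. The first-order metric gives $\hat P_c=0.0027338$~\cite{Wang}, or $\alpha_c\simeq0.302$. The relative error of the truncation does not decrease as $\alpha\to0$, because $\alpha/r_c$ is a fixed number.

\subsection*{Role of the shape condition}

The source has tangential pressure $\rho(\sigma/2-1)$, so the weak energy condition is $\sigma\ge0$. Two examples show that it cannot replace our hypotheses.

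First, without~\eqref{H1}, increasing $\alpha$ need not stabilize the black holes. Take a non-increasing density that is Lorentzian out to a radius where $n<1$, then has a long constant plateau, and then decays. On the plateau $\dot n=n(3-n)$, so $n$ rises through $1$ at some radius $\bar r$. There $m=-2$, and Eq.~\eqref{tau} gives $\partial_r\tau=-2/\bar r^{\,2}$ for every $p$. Since $n/3$ is the ratio of the density to the mean enclosed density, $\sup_{r\ge\bar r}n<3$. For all large $P\alpha^2$ we then have $\tau>0$ on $[\bar r,\infty)$, so $\bar r$ is an event horizon with $C_P<0$.

Second, if only the condition $\dddot\chi\le0$ is dropped, the number of black holes is unbounded. Start from the Lorentzian and build $N$ and $X$ from its critical values. By (ii) and Eq.~\eqref{Kid}, at $x_c=\ln r_c$ we have
\begin{equation}
X=\chi<\tfrac13\ ,\qquad \dot X=\dot\chi<0\ ,\qquad \ddot X>\ddot\chi>0\ .
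\end{equation}
So $\dot X<0<\ddot X$ on a short interval $I=[x_c,x_c+\epsilon]$. Let $\varphi$ be smooth, supported inside $I$, with any prescribed number $k$ of sign changes. Put $\tilde n=N+\delta\,\varphi$ and $1/\tilde\chi=3-\tilde n-\dot{\tilde n}/\tilde n$ on $I$. For small $\delta>0$, the function $\tilde\chi$ is still decreasing and convex. Extend it with a continuous first derivative, by $\chi$ to the left and by $b_1+b_2e^{-b_3x}$ with $b_i>0$ to the right.

This defines a decreasing density of finite mass. By uniqueness for the differential equation in~\eqref{riccati}, its function $n$ equals $\tilde n$ on $I$, so $N-n$ changes sign $k$ times. Convolving $\tilde\chi$ with a narrow, smooth, non-negative kernel preserves monotonicity and convexity. By the integral in~\eqref{riccati}, it also preserves these sign changes. The resulting smooth profile obeys~\eqref{H1} and $\ddot\chi\ge0$, and has at least $k$ black holes at one temperature and pressure.

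\section{Thermodynamic Scalar Curvature}\label{sec:curv}

In the $(T,V)$ plane, the normalized Ruppeiner curvature of Wei, Liu and Mann~\cite{WLM} is\footnote{We use the sign convention of~\cite{WLM}, in which Schwarzschild-AdS has $\RN<0$. The series printed in~\cite{AMS} has the opposite overall sign.}
\begin{equation}
\RN=\frac{(\partial_VP)^2-T^2(\partial_T\partial_VP)^2+2T^2(\partial_VP)(\partial_T^2\partial_VP)}{2(\partial_VP)^2}\ .
\end{equation}
Positive values are conventionally read as repulsive interactions, and negative values as attractive ones. Equations~\eqref{tau} and~\eqref{spin} give $(\partial p/\partial r)_\tau=-D(\tau-\tau_s)/[r(3-n)]^2$, where $\tau_s=\tau(r,p_s(r))$. For either choice of volume it follows that
\begin{equation}\label{RNexact}
\RN=\frac{\tau_s(\tau_s-2\tau)}{2(\tau-\tau_s)^2}\ ,\qquad
\tau_s=\frac{2\,[(1-n)(3-n)-m]}{rD}=\frac{2\,[3-n(1+\sigma)]}{rD}\ .
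\end{equation}
The relation $T_{\rm div}=2T_0$ between the spinodal and sign-changing curves~\cite{WLM,AMS} is thus exact. By (iii), $\RN$ diverges twice on a subcritical isobar, once on the critical one, and nowhere on a supercritical one.

No black hole with $P\ge0$ reaches the curve $\tau=\tau_s/2$. This is clear if $\tau_s\le0$. If $\tau_s>0$, then $n<1$ and
\begin{equation}
\frac{r\tau_s}{2}<\frac{(1-n)(3-n)}{D}<1-n\le r\tau\ .
\end{equation}
Hence $\RN$ has the sign of $-\tau_s$, which depends only on $r_h/\alpha$.

For $1\le n<3$, that is, for horizons with $r_h\le r_0$, Eq.~\eqref{RNexact} gives $\tau_s<0$. For $r\ge r_0$ we have $\sigma>3-n\ge2$, and $\tau_s$ has the sign of $\psi=3\W-(1+\sigma)\dot\W$. Its derivative is
\begin{equation}
\dot\psi=\dot\W\,(\sigma^2-2\sigma-\dot\sigma)=\sigma^2\dot\W\,(1-2\chi+\dot\chi)\ .
\end{equation}
The last bracket is strictly increasing by~\eqref{H1} and~\eqref{H2}, so once $\psi$ starts to increase it keeps increasing. Moreover $\psi(r_0)<0$, while $\tau_s(r_m)=\tau(r_m,0)>0$. Therefore $\psi$ has exactly one zero $r_*$ beyond $r_0$, and
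\begin{equation}
\RN>0\ \text{ for }r_e<r_h<r_*\ ,\qquad \RN<0\ \text{ for }r_h>r_*\ ,\qquad r_e\le r_0<r_*<r_m<r_c\ .
\end{equation}
For the Lorentzian, $n(1+\sigma)\simeq3.014$ at $y=2.60$ and $2.992$ at $y=2.62$, so $1.02\,\alpha<r_*<1.03\,\alpha$.

A repulsive region at small radius is known for charged and Hayward AdS black holes~\cite{WLM,Kumara}, and we see that it occurs for every admissible profile. It is always separated from the unstable branch. The black holes near $r_c$, which are the last to become stable, have $\RN<0$ on both sides of $\alpha_c$. Crossing the threshold removes the divergences of the curvature without reversing its sign.

\section{Conclusion}

We have turned the numerical observation that fuzziness can stabilize the Lorentzian black hole into an exact statement for a whole class of smearings. Under the conditions~\eqref{H1} and~\eqref{H2} there are at most three branches, exactly one critical point, and a single stability threshold in $P\alpha^2$. Triple points and reentrant transitions between black hole phases are therefore excluded. The critical data obey the optimal bounds~\eqref{bounds}, and the Lorentzian threshold is enclosed in Eq.~\eqref{threshold}. These results, and the single sign change of the thermodynamic curvature, hold for both the area entropy and the first-law entropy. With the latter, the extremality relation holds to all orders.

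Stability here means positive $C_P$ at fixed $\alpha$ and fixed shape. We have not considered dynamical stability, the competition with thermal AdS, or ensembles that hold the couplings of a matter Lagrangian fixed~\cite{Tosh}. The shape condition is sufficient, and we do not claim that it is necessary. It would be interesting to extend the comparison with isothermal profiles to charged and higher-dimensional black holes.

\appendix

\section{Properties of the isothermal profile}\label{app:X}

In this appendix we prove (a) and (b). On $J$ we have $w(1-z)>4z\ge0$ and $0<w<1+3z$. These give $(1+3z)(1-z)>4z$, and so
\begin{equation}\label{domain}
0\le z<\tfrac13\ ,\qquad 4z<w<1+3z<2\ ,\qquad 0<X<\tfrac12\ ,
\end{equation}
where the last inequality restates $\Sigma>2$. Inserting Eq.~\eqref{Ndef} into Eq.~\eqref{Sigma}, we find
\begin{equation}\label{Sigmaexp}
\Sigma=1+\frac{w}{1+z}+\frac{1-3z}{1+3z-w}\ .
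\end{equation}
Equivalently, $cX=F$, where
\begin{equation}
c=2+2z-w^2+2zw\ ,\qquad F=(1+z)(1+3z-w)=1-w+4z-zw+3z^2\ .
\end{equation}
Both are positive on $J$. The monomial $w^iz^j$ is an eigenfunction of $\partial_x$ with eigenvalue $i+2j$, so that, for example, $\dot c=4z-2w^2+6zw$. Applying $\partial_x(\partial_x-2)$ and $\partial_x(\partial_x-1)(\partial_x-2)$ to $cX=F$ gives
\begin{align}
c\ddot X-2(c-\dot c)\dot X&=w+24z^2-3zw(1+2X)\ ,\label{I2}\\
c\dddot X-3(c-\dot c)\ddot X+2(c+9zw)\dot X&=72z^2-6zw(1+2X)\ .\label{I3}
\end{align}

We begin with (a). Since $X<1/2$, the right side of Eq.~\eqref{I2} is at least $w(1-6z)+24z^2$. This is linear in $w$, non-negative at $w=0$, and equal to $2-12z+24z^2>0$ at $w=2$. It is therefore positive on $J$, and $\ddot X>0$ at every zero of $\dot X$. Near the origin $X=\frac12-\frac w2+\mathcal O(r^2)$. So $\dot X$ starts negative and, once it has vanished, stays positive. This proves (a).

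We also record the value of $\dot X$ at a point of $J$ with $w=6z$. There $X=(1+z)/[2(1+4z)]$, $\dot F=2z(1-3z)$ and $\dot c=4z(1-9z)$, so that
\begin{equation}\label{w6z}
c\dot X=\dot F-\dot cX=\frac{6z^2(3-z)}{1+4z}>0\ .
\end{equation}

For (b), add $\eta=(1+7z)/3$ times Eq.~\eqref{I2} to Eq.~\eqref{I3}. The result is
\begin{equation}\label{master}
c\dddot X=A\,\ddot X-\tfrac23B\,\dot X+\tfrac13E\ ,
\end{equation}
where
\begin{align}
A&=(3-\eta)c-3\dot c\ ,\\
B&=4-6z+14z^2+(37z+28z^2)\,w-(4+7z)\,w^2\ ,\\
E&=(1-14z-21z^2)\,w+240z^2+168z^3-42z(1+z)\,wX\ .
\end{align}
It is enough to show that $A$, $B$ and $E$ are positive on the domain~\eqref{domain}.

Since $\eta<3/2$, $z<1/3$ and $w>4z$,
\begin{equation}
A>\tfrac32c-3\dot c=3\big(1-3z+\tfrac32w^2-5zw\big)>0\ .
\end{equation}
The polynomial $B$ is concave in $w$. It equals $4-6z+14z^2>0$ at $w=0$ and $75z^2+21z^3\ge0$ at $w=1+3z$, so it is positive in between.

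For $E$ we need an upper bound on $wX$. Divide Eq.~\eqref{Sigmaexp} by $w$, and use $w<1+3z$ and $w(1+3z-w)\le(1+3z)^2/4$. This gives
\begin{equation}
\frac1{wX}\ge\frac1{1+3z}+\frac1{1+z}+\frac{4(1-3z)}{(1+3z)^2}
=\frac{6+2z}{(1+z)(1+3z)^2}\ge\frac{6}{1+12z}\ .
\end{equation}
The last step is equivalent to $2z(16-33z-27z^2)\ge0$, which holds for $0\le z\le1/3$. Thus
\begin{equation}
wX\le\min\Big\{\frac w2,\ \frac{1+12z}{6}\Big\}\ .
\end{equation}
Replacing $wX$ by this minimum gives a lower bound $E_-(w)\le E$. At fixed $z$ it is piecewise linear on $[0,1+3z]$, with one break at $w=(1+12z)/3$. Its values at the three nodes are
\begin{equation}
E_-(0)=240z^2+168z^3\ ,\quad
E_-\Big(\frac{1+12z}{3}\Big)=\frac{1-23z+258z^2}{3}\ ,\quad
E_-(1+3z)=1-18z+86z^2+21z^3\ .
\end{equation}
The first is non-negative. The other two are positive, because $23^2<4\times258$ and $18^2<4\times86$. Hence $E>0$ for $0<w<1+3z$, and Eq.~\eqref{master} proves (b).

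\end{document}
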